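# Iterated conditional SMC: a short proof of the ergodicity theorem and of the conjectured converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrieu, Lee and Vihola showed that the iterated conditional sequential Monte Carlo chain with $N$ particles is uniformly ergodic, with rate $O(1/N)$, when its potentials are bounded. For essentially unbounded potentials they ruled out uniform ergodicity. They also ruled out geometric ergodicity under an extra assumption on the target, and conjectured that this assumption is unnecessary. We give a short self-contained proof of their theorem. The positive half is rejection sampling together with the birthday bound. The negative half is one pigeonhole argument, which also proves the conjecture.

## 1. Setting and statement

Let $\mathsf Z$ be a measurable space and $\mathsf X=\mathsf Z^T$. Let $\mathsf M$ be the law on $\mathsf X$ of a Markov chain with initial law $M_1$ and transition kernels $M_2,\dots,M_T$. We also write $M_t$ for the kernel from $\mathsf Z^{t-1}$ to $\mathsf Z^t$ that appends one step to a path. The space $\mathsf Z^0$ consists of the empty path.

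The *potentials* are measurable functions $G_t:\mathsf Z\to[0,\infty)$. Applied to a path, $G_t$ reads its $t$-th coordinate. Put $\gamma_0=1$ and $\gamma_t=\mathsf M(G_1\cdots G_t)$, and assume $0<\gamma_T<\infty$. The target is
$$\pi(dx)=\gamma_T^{-1}\,G_1(x)\cdots G_T(x)\,\mathsf M(dx).$$

A *population* at time $t$ is an $N$-tuple $\xi=(\xi^1,\dots,\xi^N)$ of paths in $\mathsf Z^t$, called particles. Set
$$W_\xi=\sum_{i=1}^N G_t(\xi^i),\qquad D_\xi=\frac1{W_\xi}\sum_{i=1}^N G_t(\xi^i)\,\delta_{\xi^i},$$
using equal weights in $D_\xi$ if $W_\xi=0$. A sample from $D_\xi$ is called a *draw*.

Given a reference path $x\in\mathsf X$, the conditional SMC algorithm builds populations $\xi_1,\dots,\xi_T$. Write $D_t=D_{\xi_t}$, and let $D_0$ be the point mass at the empty path.

- At time $t$, set $\xi_t^1=x_{1:t}$.
- Obtain each of $\xi_t^2,\dots,\xi_t^N$, independently given the past, by making a draw from $D_{t-1}$ and extending it with $M_t$.
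- At the end, output one draw from $D_T$.

The law of the output, $P(x,\cdot)=\mathbb E_x[D_T]$, is the i-cSMC kernel $P_N$ of [2].

We call $P$ *geometrically ergodic* if there are $\rho\in(0,1)$ and a finite measurable function $c$ such that
$$\|P^k(x,\cdot)-\pi\|_{TV}\le c(x)\rho^k\quad\text{for all $k\ge1$ and $\pi$-a.e. }x.\tag{1}$$
Uniform ergodicity implies (1) with $c$ constant. Inner products and the norm $\|\cdot\|_2$ are those of $L^2(\pi)$. For a signed measure $\mu\ll\pi$ we put $\|\mu\|_2=\|d\mu/d\pi\|_2$. Finally, $\operatorname{var}(f,P)$ is the asymptotic variance of ergodic averages of $f$ along the stationary chain.

**Theorem 1.**

**(a)** $P$ is reversible with respect to $\pi$ and is a positive operator on $L^2(\pi)$.

**(b)** Let $N\ge2$, and suppose $G_t\le\bar G_t$ for finite constants $\bar G_1,\dots,\bar G_T$. Then there is $\epsilon_N>0$ with
$$1-\epsilon_N\le \frac CN,\qquad C=\sum_{t=1}^T\Big(\frac{\gamma_{t-1}\bar G_t\cdots\bar G_T}{\gamma_T}\Big)^2,\tag{2}$$
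such that for all $x\in\mathsf X$, $k\ge1$, probability measures $\nu\ll\pi$ and $f\in L^2(\pi)$:

- (i) $P(x,\cdot)\ge\epsilon_N\,\pi$;
- (ii) $\|\nu P^k-\pi\|_2\le(1-\epsilon_N)^k\,\|\nu-\pi\|_2$;
- (iii) $\|P^k(x,\cdot)-\pi\|_{TV}\le(1-\epsilon_N)^k$;
- (iv) $\operatorname{var}_\pi(f)\le\operatorname{var}(f,P)\le(2/\epsilon_N-1)\operatorname{var}_\pi(f)$.

**(b′)** If the bounds $G_t\le\bar G_t$ hold only $\pi$-a.e., then (i)–(iv) still hold for $\pi$-a.e. $x$, with some $\epsilon_N>0$. Estimate (2) also survives if the bounds hold $\mathsf M$-a.e., which is automatic when the potentials are strictly positive.

**(c)** If some $G_t$ is not $\pi$-essentially bounded, then for every $N\ge1$ the kernel $P$ is not geometrically ergodic. In particular, it is not uniformly ergodic.

Thus, for every $N\ge2$, geometric ergodicity is equivalent to essential boundedness of the potentials.

## 2. Previous results and what is new

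The algorithm and its $\pi$-invariance are due to Andrieu, Doucet and Holenstein [1]. Chopin and Singh [3] proved (a), and obtained uniform ergodicity under stronger assumptions by coupling.

The theorem we reprove is Theorem 1 of Andrieu, Lee and Vihola [2]; we use the numbering of the arXiv version. Its parts (a) and (b) correspond to ours. For essentially unbounded potentials, its part (c) excludes uniform ergodicity. Its part (d) excludes geometric ergodicity when $\pi$ is equivalent to a Lebesgue or counting measure. Our (c) contains both, and is Conjecture 24 of [2]. I know of no earlier proof of that conjecture.

The minorization (i) is proved in [2] by a change of measure to a "doubly conditional" particle system, Jensen's inequality, and an exact combinatorial expansion of an expected normalizing constant. Lindsten, Douc and Moulines [9] found it independently. They apply Jensen's inequality to a ratio of particle sums at each step of a backward recursion through the Feynman–Kac semigroup. Theirs is the simplest earlier proof of (i) that I know, and it does not treat the converse. Other treatments use expansions in $1/N$ [4], perturbation of ordinary SMC [7], or the doubly conditional system again [6].

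Two arguments in this paper are new.

1. **Bounded potentials (Section 4).** If draws are made by rejection, the algorithm behaves like an exact rejection sampler for $\pi$ until it proposes the reference particle or proposes some particle twice. So (i) and (2) need only a union bound and the second moment of a negative binomial variable. No ratio of particle sums is estimated, and no second conditioned path, semigroup or Jensen inequality appears.

2. **Unbounded potentials (Section 5).** One explicit family of sets replaces the two separate arguments of [2]. Those consist of Propositions 17, 19 and 20, Lemmas 18, 21 and 22, and a tightness lemma. The new argument needs no assumption on $\pi$.

The other ingredients are standard, and we prove them for completeness. Section 3 is a compact form of the symmetry argument of [1, 3, 4]. Resampling by rejection is a known implementation device [10], and the comparison of sampling with and without replacement is classical [5]. Lemma 3 is a familiar obstruction to geometric ergodicity [8, 11, 12].

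**On the hypothesis of (b).** The statement in [2] assumes $\pi$-essential bounds, whereas its proof (Proposition 11 there) assumes bounds everywhere. Under $\pi$-essential bounds alone, the clauses "for all $x$" and "$1-\epsilon_N=O(1/N)$" can both fail; see Appendix A. Part (b) is what is proved in [2], and (b′) supplies the remaining conclusions under the weaker hypothesis.

**On the constant.** The theorem in [2] asserts only $1-\epsilon_N=O(1/N)$. Our constant $C$ is cruder than those computed in [2, 9]. Appendix B, which is not needed for Theorem 1, recovers the product bound of [9] and the linear scaling of $N$ with $T$ in [2, Theorem 3].

## 3. Reversibility and positivity

Define a measure on populations at time $t$ by
$$\Lambda_t=\int\mathsf M(dx)\,G_1(x)\cdots G_{t-1}(x)\,\mathbb P_x(\xi_t\in\cdot\,).$$
We claim that $\Lambda_t$ is invariant under permutations of the particles. This holds for $\Lambda_1=M_1^{\otimes N}$.

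Suppose it holds for $\Lambda_t$. Since $D_\xi$ is also permutation invariant, we may replace $G_t(\xi^1)\delta_{\xi^1}$ in the integral below by its average $N^{-1}\sum_iG_t(\xi^i)\delta_{\xi^i}=(W_\xi/N)D_\xi$:
$$\begin{aligned}\Lambda_{t+1}&=\int\Lambda_t(d\xi)\,G_t(\xi^1)\,(\delta_{\xi^1}M_{t+1})\otimes(D_\xi M_{t+1})^{\otimes(N-1)}\\&=\int\Lambda_t(d\xi)\,\frac{W_\xi}N\,(D_\xi M_{t+1})^{\otimes N}.\end{aligned}$$
This proves the claim. The same replacement at time $T$ gives
$$\begin{aligned}\gamma_T\,\pi(dx)P(x,dy)&=\int\Lambda_T(d\xi)\,G_T(\xi^1)\,\delta_{\xi^1}(dx)D_\xi(dy)\\&=\int\Lambda_T(d\xi)\,\frac{W_\xi}N\,D_\xi(dx)D_\xi(dy).\end{aligned}$$
The last expression is symmetric in $x$ and $y$. It also exhibits $\langle f,Pf\rangle$ as an average of the squares $D_\xi(f)^2$. This proves (a). ∎

## 4. Bounded potentials

Multiplying a potential by a positive constant changes neither $P$ nor $\pi$, so we take $\bar G_t=1$.

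Let $\hat\eta_t$ be the law of the first $t$ coordinates under $\gamma_t^{-1}G_1\cdots G_t\,\mathsf M$, so that $\hat\eta_T=\pi$. Put
$$\eta_t=\hat\eta_{t-1}M_t,\qquad p_t=\eta_t(G_t)=\gamma_t/\gamma_{t-1}\in(0,1].$$
If a path $y\sim\eta_t$ is accepted with probability $G_t(y)$, then acceptance has probability $p_t$ and the accepted path has law $\hat\eta_t$.

### The rate

The measure $\mathbb E_x[D_t^{\otimes k}]$ is the joint law of $k$ conditionally independent draws at time $t$. It makes sense for every $k$, including $k\ge N$. Define
$$b_k=\frac{1+2+\dots+k}N,\qquad C_0=0,\qquad C_t=\frac{1+C_{t-1}}{p_t^2}.$$

**Lemma 2.** If $G_1,\dots,G_T\le1$, then for all $x\in\mathsf X$, $0\le t\le T$ and $k\ge1$,
$$\mathbb E_x[D_t^{\otimes k}]\ge(1-C_tb_k)\,\hat\eta_t^{\otimes k}.$$

*Proof.* We use induction on $t$; the case $t=0$ is trivial. Make the draws at time $t$ by rejection: propose particles $\xi_t^i$ along an infinite sequence of independent uniform indices, and accept each with probability $G_t(\xi_t^i)$. The accepted paths are independent draws from $D_t$. (If all weights vanish, nothing is accepted, which is harmless for a lower bound.)

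The $j$-th index equals $1$ or an earlier index with probability at most $j/N$. So with probability at least $1-b_m$, the first $m$ indices are distinct and different from $1$. The indices are independent of the population. Given any such indices, the first $m$ proposals therefore have law $\mathbb E_x[(D_{t-1}M_t)^{\otimes m}]$, which is at least $(1-C_{t-1}b_m)\,\eta_t^{\otimes m}$ by induction. Since $(1-u)_+(1-v)_+\ge1-u-v$ for $u,v\ge0$,
$$\text{law of the first $m$ proposals}\ \ge\ \big(1-(1+C_{t-1})\,b_m\big)\,\eta_t^{\otimes m}.\tag{3}$$

Consider the event that the $k$-th acceptance occurs at proposal $m$ and the $k$-tuple of accepted paths lies in a given set $A$. It depends only on the first $m$ proposals and their acceptance coins. If the proposals were independent with law $\eta_t$, its probability would be $\Pr(K=m)\,\hat\eta_t^{\otimes k}(A)$, where $K$ is the time of the $k$-th success in Bernoulli$(p_t)$ trials. Applying (3) and summing over $m$ gives
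$$\mathbb E_x[D_t^{\otimes k}](A)\ge\big(1-(1+C_{t-1})\,\mathbb E[b_K]\big)\,\hat\eta_t^{\otimes k}(A).$$
The variable $K$ has mean $k/p_t$ and variance $k(1-p_t)/p_t^2$. Hence $\mathbb E[K(K+1)]=k(k+1)/p_t^2$, that is, $\mathbb E[b_K]=b_k/p_t^2$. ∎

Take $t=T$ and $k=1$. Since $C_T=\sum_t(p_t\cdots p_T)^{-2}=C$, we get
$$P(x,\cdot)\ge(1-C/N)\,\pi.\tag{4}$$

### A positive constant for every $N\ge2$

Let $S=\{y: G_t(y)\le1\text{ for all }t\}$ and $x\in S$. Here we use only that $\pi(S)=1$. Keep only the runs in which each particle $i\ge2$ always extends the previous particle $i$, the resulting paths $y^2,\dots,y^N$ lie in $S$, and the output is particle $2$. In these runs every total weight is at most $N$, so a draw at time $t$ selects particle $i$ with probability at least $G_t(y^i)/N$. Inserting the extra factors $G_T(y^i)/N\le1$ for $i\ge3$, we obtain
$$P(x,A)\ge\int_{S^{N-1}}\mathbf 1_A(y^2)\prod_{i=2}^N\Big(\mathsf M(dy^i)\prod_{t=1}^T\frac{G_t(y^i)}N\Big)=\Big(\frac{\gamma_T}{N^T}\Big)^{N-1}\pi(A).\tag{5}$$

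### Proof of (b)

Let $\epsilon=\epsilon_N\in(0,1)$ be the larger of the constants in (4) and (5). This gives (i) and (2).

Write $P(x,\cdot)=\epsilon\pi+(1-\epsilon)L(x,\cdot)$. Then $L$ is a $\pi$-invariant Markov kernel, and
$$P^k(x,\cdot)-\pi=(1-\epsilon)^k\big(L^k(x,\cdot)-\pi\big).$$
This gives (iii). As $L$ is a contraction on $L^2(\pi)$, it also gives $\|P^kf\|_2\le(1-\epsilon)^k\|f\|_2$ whenever $\pi(f)=0$.

By reversibility, $\nu P^k-\pi$ has density $P^k(d\nu/d\pi-1)$, so (ii) follows. For (iv), take $\pi(f)=0$ and write
$$\operatorname{var}(f,P)=\|f\|_2^2+2\sum_{k\ge1}\langle f,P^kf\rangle.$$
The $k$-th term of the series is nonnegative by (a), and is at most $(1-\epsilon)^k\|f\|_2^2$. Summing gives (iv). ∎

### Proof of (b′)

Inequality (5) already gives (i) for $\pi$-a.e. $x$. Suppose the bounds hold $\mathsf M$-a.e. Under $\Lambda_t$ the first particle satisfies $G_t\le1$ almost everywhere, so by symmetry all particles do. Hence for $\pi$-a.e. $x$, almost surely no weight in the run exceeds $1$, and the proof of (4) applies unchanged.

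In either case (i) holds on a set of full $\pi$-measure. The starting points from which the chain almost surely stays in this set forever form an absorbing set, which has full measure by invariance. On it, (ii)–(iv) follow as above. ∎

## 5. Unbounded potentials

We first show that a geometrically ergodic chain cannot have small sets that are very hard to leave. We then construct such sets.

**Lemma 3.** If $P$ is $\pi$-reversible and satisfies (1), then for every measurable $A$,
$$\int_AP(x,A)\,\pi(dx)\le\big(\rho+\pi(A)\big)\,\pi(A).$$

*Proof.* We may assume $\pi(A)>0$. Replacing $A$ by $A\cap\{c\le j\}$ and letting $j\to\infty$, we may also assume that $c$ is bounded on $A$. Put $f=\mathbf 1_A-\pi(A)$ and
$$a_k=\frac{\langle f,P^kf\rangle}{\pi(A)}=\frac1{\pi(A)}\int_A\big(P^k(x,A)-\pi(A)\big)\,\pi(dx)=O(\rho^k).$$
We have $\|f\|_2^2\le\pi(A)$ and $\|P^kf\|_2^2=\langle f,P^{2k}f\rangle$, so Cauchy–Schwarz gives $a_k^2\le a_{2k}$. Thus $|a_1|^k\le a_k=O(\rho^k)$ for $k=2,4,8,\dots$, and so $a_1\le\rho$. ∎

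### Proof of (c)

Fix $t$ such that $V=G_t$ is not $\pi$-essentially bounded, and fix an integer $\lambda\ge2$. For $0\le s\le T$, let
$$R_s(x,\cdot)=\delta_{x_{1:s}}M_{s+1}\cdots M_T.$$
This kernel keeps the first $s$ coordinates of $x$ and regenerates the rest, ignoring the potentials. Note that $R_T$ is the identity and that $R_sR_r=R_s$ for $r\ge s$.

**Step 1: two bounds on $P$.** For each time $u$ we have $D_u\le\sum_i\delta_{\xi_u^i}$, and hence $\mathbb E_x[D_u]\le\delta_{x_{1:u}}+(N-1)\,\mathbb E_x[D_{u-1}]M_u$. Iterating gives, for every measurable $B$,
$$P(x,B)\le\sum_{s=0}^T(N-1)^{T-s}R_s(x,B)\le N^T\max_sR_s(x,B).\tag{6}$$

Next, the first $t$ coordinates of the output are either $x_{1:t}$ or one of the at most $N$ draws made from $D_t$. If $V(x)>\lambda v>0$, then $D_t(V\le v)\le Nv/V(x)\le N/\lambda$. Therefore, as also observed in [2, Lemma 18],
$$P(x,\{V\le v\})\le N^2/\lambda\qquad\text{whenever }V(x)>\lambda v>0.\tag{7}$$

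**Step 2: the sets.** For $n\ge1$, consider the band
$$E_n=\{\lambda^{n-1}<V\le\lambda^n\}.$$
By (7), the chain rarely jumps from above this band to below it. So we take the paths above the band and remove those from which the band is easy to reach:
$$B_{n,r}=\{y:R_r(y,E_n)\ge\lambda^{r-T}\},\qquad B_n=\bigcup_{r=0}^TB_{n,r},\qquad A_n=\{V>\lambda^n\}\setminus B_n.$$
Since $B_{n,T}=E_n$, the complement of $A_n$ is $B_n\cup\{V\le\lambda^{n-1}\}$.

**Step 3: each $A_n$ is hard to leave.** Let $x\in A_n$ and $0\le r,s\le T$.

If $r\le s$, then $R_s(x,B_{n,r})=0$. Indeed, $x\notin B_{n,r}$, and membership of $B_{n,r}$ depends only on the first $r$ coordinates, which $R_s$ keeps.

If $r>s$, then Markov's inequality, $R_sR_r=R_s$ and $x\notin B_{n,s}$ give
$$R_s(x,B_{n,r})\le\lambda^{T-r}R_s(x,E_n)<\lambda^{s-r}\le1/\lambda.$$

Hence $R_s(x,B_n)\le T/\lambda$ for every $s$. By (6) and (7),
$$P(x,A_n)\ge1-\frac{TN^T+N^2}\lambda\qquad\text{for all }x\in A_n.\tag{8}$$

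**Step 4: infinitely many $A_n$ have positive measure.** The bands are disjoint, so $\sum_nR_r(y,E_n)\le1$ for all $y$ and $r$. For each $r$, a path $y$ therefore lies in $B_{n,r}$ for at most $\lambda^T$ values of $n$. So it lies in at most $J=(T+1)\lambda^T$ of the sets $B_n$. By the pigeonhole principle, for every $m\ge1$,
$$\{V>\lambda^{m+J}\}\subseteq A_m\cup A_{m+1}\cup\dots\cup A_{m+J}.$$
The left side has positive $\pi$-measure. Thus $\pi(A_n)>0$ for infinitely many $n$.

**Conclusion.** Suppose (1) holds. For these $n$, Lemma 3 and (8) give
$$1-\frac{TN^T+N^2}\lambda\le\rho+\pi(A_n)\le\rho+\pi(V>\lambda^n).$$
Let $n\to\infty$ and then $\lambda\to\infty$. We get $\rho\ge1$, a contradiction. ∎

This completes the proof of Theorem 1.

## Appendix A. The qualifications in (b′) are needed

**The minorization can fail on a null set.** Take $T=1$, $\mathsf Z=\{1,2,\dots\}$, $M_1=\delta_1$ and $G_1(z)=z$. Then $\pi=\delta_1$, so $G_1$ is $\pi$-essentially bounded. But for $z\ge2$ we have $P(z,\{1\})=(N-1)/(N-1+z)$, which tends to $0$ as $z\to\infty$.

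**The rate can fail when potentials vanish.** Take $T=3$ and $\mathsf Z=\mathbb Z\setminus\{0\}$, with
$$M_1(\{a\})=2^{-a}\ \ (a\ge1),\qquad M_2(z,\cdot)=\tfrac12(\delta_z+\delta_{-z}),\qquad M_3(z,\cdot)=\delta_z,$$
$$G_1=1,\qquad G_2(z)=\max(1,-z),\qquad G_3(z)=\mathbf 1\{z>0\}.$$
Then $\pi$ gives mass $2^{-a}$ to $x^a=(a,a,a)$, and all potentials equal $1$ $\pi$-a.e.

Run the algorithm from $x^a$. With probability at least $1-(1-\frac1{2N})^{N-1}\ge1-e^{-1/4}>\frac15$, some particle at time $2$ ends at $-a$. Given this, with probability at least $1-N^2/a$ every draw from $D_2$ ends at a negative state. Only the reference then has positive weight at time $3$, so the output is $x^a$.

Hence $\liminf_{a\to\infty}P(x^a,\{x^a\})\ge1/5$. Applying (i) to the set $\mathsf X\setminus\{x^a\}$ forces $\epsilon_N\le4/5$ for every $N\ge2$.

## Appendix B. Dependence on the time horizon

The following is the bound of [9] in our setting. The proof is a condensed form of their Jensen argument, and no novelty is claimed for it.

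Assume the potentials are bounded, and keep the notation of Section 4. For $t\le u\le T$, define
$$q_{u,u}=G_u,\qquad q_{t,u}=G_t\,M_{t+1}q_{t+1,u}\ \ (t<u),\qquad \alpha_t=\max_{u\ge t}\frac{\|q_{t,u}\|_\infty}{\eta_t(q_{t,u})},$$
where $\|\cdot\|_\infty$ is the supremum norm.

**Proposition 4.** For $N\ge2$, statements (i)–(iv) hold with $\epsilon_N=\kappa_1\cdots\kappa_T$, where $\kappa_t=(N-1)/(N-2+2\alpha_t)$.

*Proof.* Let $\mathcal H_t$ be the set of functions $a+\sum_{u>t}a_uM_{t+1}q_{t+1,u}$ on $\mathsf Z^t$, with constants $a>0$ and $a_u\ge0$. We show that for bounded $f\ge0$ and $h\in\mathcal H_t$,
$$\mathbb E_x\Big[\frac{D_t(f)}{D_t(h)}\Big]\ge\kappa_1\cdots\kappa_t\,\frac{\hat\eta_t(f)}{\hat\eta_t(h)}.$$
Taking $t=T$ and $h=1$ then gives (i), and (ii)–(iv) follow as before.

The case $t=0$ is trivial. For $t\ge1$, the function $g=G_th$ is a nonnegative combination of the $q_{t,u}$, so $\|g\|_\infty\le\alpha_t\eta_t(g)$. Also,
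$$\frac{D_t(f)}{D_t(h)}\ge\sum_{i=2}^N\frac{(G_tf)(\xi_t^i)}{2\|g\|_\infty+\sum_{j\ne1,i}g(\xi_t^j)}.$$
Given the past, each numerator is independent of its denominator. By Jensen's inequality, the conditional expectation of the right side is at least $(N-1)D_{t-1}(f')/D_{t-1}(h')$, where
$$f'=M_t(G_tf),\qquad h'=2\|g\|_\infty+(N-2)M_tg\in\mathcal H_{t-1}.$$
Since $\hat\eta_{t-1}(f')=p_t\hat\eta_t(f)$ and $\hat\eta_{t-1}(h')\le(N-2+2\alpha_t)\,p_t\hat\eta_t(h)$, the induction closes. ∎

Condition (A1) of [2] gives $\alpha_t\le\alpha$ uniformly in $t$ and $T$. Their condition (A2) says that each potential varies by a factor of at most $\delta^{1/m}$ and each $m$-step kernel by a factor of at most $\beta$. Then each $q_{t,u}$ varies by a factor of at most $\beta\delta$, so we may take $\alpha=\beta\delta$. In either case,
$$\epsilon_N\ge\Big(1+\frac{2\alpha-1}{N-1}\Big)^{-T}\ge\exp\Big(-\frac{(2\alpha-1)T}{N-1}\Big).$$
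This stays bounded away from zero when $N$ grows linearly with $T$, which is Theorem 3 of [2].
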